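\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\al{\alpha}
\def\be{\beta}
\def\la{\lambda}
\def\si{\sigma}
\def\th{\theta}
\def\eps{\varepsilon}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\E{\mathbb E}
\def\Prob{\mathbb P}

\begin{document}
\title[Limits of Salem numbers]{Salem numbers cluster exponentially\\ only at Pisot numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Salem proved that every Pisot number is a limit of Salem numbers, and Boyd conjectured that there are no other limit points. We prove this for limits of pairs of Salem numbers whose distance apart is exponentially small in their degrees, as happens in Salem's construction. Nothing is assumed about how the numbers arise. It follows that the Pisot numbers are exactly the real numbers that Salem numbers approximate at a uniformly exponential rate, and we find that rate.

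The proof combines a new estimate for sequences satisfying the Gauss congruences, applied to traces of powers, with an energy inequality on a two-dimensional torus.
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $\tau>1$ be an algebraic integer having no other conjugate outside the unit circle. It is a {\it Salem number} if some conjugate lies on the circle, and a {\it Pisot number} if none does. We prove the following.

\begin{theorem}\label{T1}
Let $\eps>0$ and $d_n\to\infty$. Suppose that $\si_n$ and $\tau_n$ are Salem numbers of degree at most $d_n$, with
$$0<|\si_n-\tau_n|\leq e^{-\eps d_n}.$$
If $\tau_n$ tends to a finite limit $\th$, then $\th$ is a Pisot number.
\end{theorem}

This is a converse to a theorem of Salem \cite{Sa1}. Let $\th$ be a Pisot number with minimal polynomial $A$, and put $A^*(z)=z^{\deg A}A(1/z)$. Unless $\th$ is {\it reciprocal}, meaning that $A=A^*$, the polynomial $z^nA(z)+A^*(z)$ has for large $n$ a zero that is a Salem number, at distance about $\th^{-n}$ from $\th$. A variant deals with the reciprocal case, in which $\th$ is quadratic. So every Pisot number occurs as a limit in Theorem \ref{T1}.

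To find all the limit points of the Salem numbers is one of the problems left open in Salem's book \cite{Sa2}. Boyd \cite{Bo} conjectured that they are just the Pisot numbers. This would imply Lehmer's conjecture for Salem numbers, which says that $1$ is not a limit point. The earlier results that we know of concern Salem numbers carrying some extra structure. McKee and Smyth \cite{MS2} proved Boyd's conjecture for those defined by graphs. T.~A.~Salem proved it for {\it uniformly tame} families: here each $\tau$ must admit an integer sequence $v\tau^j+\int z^j\,d\mu(z)$, where $v\ne0$, $\mu$ is a measure on the circle, and both are bounded over the family (see \cite[Section 1.5]{Ru}). Rubin \cite{Ru} described the uniformly tame families below the smallest Pisot number $1.3247\dots$, and showed that they approach it exponentially fast in the degree.

Theorem \ref{T1} assumes no structure of this kind, only a rate of convergence. It does not settle the conjectures of Boyd or Lehmer, since it says nothing about slower convergence. It does, however, characterize the Pisot numbers in terms of Salem numbers. For real $\th\geq1$ and $d\geq4$, let $\delta_d(\th)$ be the distance from $\th$ to the nearest Salem number $\tau\ne\th$ of degree at most $d$.

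\begin{theorem}\label{T2}
For every real $\th\geq 1$,
$$
\limsup_{d\to\infty}\delta_d(\th)^{1/d}=
\begin{cases}
\th^{-1}&\text{if $\th$ is a nonreciprocal Pisot number,}\\
\th^{-1/2}&\text{if $\th$ is a reciprocal Pisot number,}\\
1&\text{otherwise.}
\end{cases}
$$
In the first two cases the limit exists.
\end{theorem}

Our method is based on traces. McKee and Smyth \cite{MS1} showed that the trace of a Salem number can be any integer, while Roy and Yatsyna \cite{RY} showed that trace $-T$ forces the degree to be $\gg T^2/\log T$. We apply an estimate of the latter kind to high powers of $\si_n$ and $\tau_n$, and set it against the congruences that traces of powers must satisfy.

Mahler's root separation bound \cite{Ma} shows that distinct Salem numbers of bounded size and degree at most $d$ differ by at least $\exp(-O(d\log d))$. Away from the Pisot numbers we can now replace this by $\exp(-o(d))$.

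\begin{corollary}
Let $\eps>0$.
\begin{enumerate}
\item[(a)] A compact set containing no Pisot number, for instance $[1,1.32]$, contains only finitely many pairs of Salem numbers $\si\ne\tau$ with $|\si-\tau|<e^{-\eps\max(\deg\si,\deg\tau)}$.
\item[(b)] If $\th$ is a Salem number, then only finitely many Salem numbers $\tau$ satisfy
\begin{equation}\label{Eapprox}
|\th-\tau|<e^{-\eps\deg\tau}.
\end{equation}
\item[(c)] If a real number $\th$ is not a Pisot number, and (\ref{Eapprox}) has infinitely many solutions $\tau_1,\tau_2,\dots$ in Salem numbers, listed by degree, then $\deg\tau_{i+1}/\deg\tau_i\to\infty$.
\end{enumerate}
\end{corollary}

Each part is immediate from Theorem \ref{T1}, as there are only finitely many Salem numbers of bounded size and degree. For (b) take $\si_n=\th$, and for (c) use consecutive solutions.

\section{\bf Outline of the proof}

Write $\|x\|$ for the distance from $x$ to the nearest integer. We shall recognize $\th$ by means of two theorems of Pisot (see \cite[Chapter I]{Sa2}). For real numbers $\th>1$ and $\la>0$, each of the following conditions implies that $\th$ is a Pisot number:
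\begin{enumerate}
\item[(P1)] $\th$ is algebraic and $\|\la\th^j\|\to0$ as $j\to\infty$;
\item[(P2)] $\sum_{j\geq0}\|\la\th^j\|^2<\infty$.
\end{enumerate}

Let $D_k$ be the trace of $\si^k$ minus the trace of $\tau^k$, and choose $N$ so that $\si^N-\tau^N$ is about $N$. For $k=N+j$, the numbers $\si$ and $\tau$ contribute about $\la\th^j$ to $D_k/k$, for some $\la>0$. Our hypothesis makes the degrees $O(N)$, so that the other conjugates contribute a bounded amount. Since $D_k$ is determined modulo $k$ by the $D_{k/\ell}$ with $\ell\mid k$ and $\ell>1$, we get a bound for $\|\la\th^j\|$ in terms of the conjugates on the unit circle.

There are two difficulties. One is that we cannot choose $N$, and $k$ may have very many divisors. Using the trace estimates of Section \ref{Straces}, we show in Section \ref{Sgauss} that only bounded $\ell$ matter. This gives $\|\la\th^j\|\to0$, which suffices for algebraic $\th$. The other is that this conclusion is not known to exclude transcendental $\th$. But in that case no fixed integer polynomial vanishes at the points $(\tau,\tau^M)$ that we use, and Section \ref{Senergy} turns this fact into the stronger estimate (P2).

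Congruences between the powers of an algebraic integer were used by Dobrowolski \cite{D1} and Dimitrov \cite{Di} when all its conjugates are very near the unit circle. Here it is the closeness of $\si$ and $\tau$ that cancels the large conjugates.

\section{\bf Traces of powers of a Salem number}\label{Straces}

For a Salem number $\tau$, put $u_\tau(m)=\sum\al^m$, summed over the conjugates $\al$ of $\tau$ on the unit circle. This is real, and the trace of $\tau^m$ is $\tau^m+\tau^{-m}+u_\tau(m)$. Recall that every positive power of $\tau$ is a Salem number of the same degree. Our first lemma is a standard discriminant argument (compare \cite{Pr} and \cite[Section 6]{RY}).

\begin{lemma}\label{Ldisc}
Let $\tau$ be a Salem number of degree at most $d$. For every integer $g\geq1$,
\begin{equation}\label{Emult}
\sum_{m\leq d,\ g\mid m}\frac{u_\tau(m)^2}{m}\leq 6d\log\tau+\frac{11d\log d}{g}.
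\end{equation}
Also, for all $m\geq1$,
\begin{equation}\label{Epoint}
u_\tau(m)^2\leq m\,(6d\log\tau+11d\log d).
\end{equation}
\end{lemma}

\begin{proof}
Let the $\be_i$ be the conjugates of $\tau^g$ on the unit circle. As the discriminant of $\tau^g$ is a nonzero integer,
$$1\leq(4\tau^g)^{2d}\prod_{i\ne j}|\be_i-\be_j|.$$
Put $r=e^{-1/d}$. Then $1-r\geq1/(2d)$, and $|1-rz|\geq\sqrt r\,|1-z|$ for $|z|=1$. Hence
$$
\sum_{t\geq1}\frac{r^tu_\tau(gt)^2}{t}=-\sum_{i,j}\log|1-r\be_i/\be_j|
\leq d\log(2d)+\frac d2+2d\log(4\tau^g).
$$
Since $d\geq4$, this is at most $2dg\log\tau+4d\log d$. Now use $r^t\geq1/e$ for $t\leq d$, and divide by $g$, to get (\ref{Emult}). The case $g=1$ gives (\ref{Epoint}) for $m\leq d$. For larger $m$ it follows from $|u_\tau(m)|\leq d$.
\end{proof}

By averaging over $g$ we can remove the logarithm for the values of $m$ that we need.

\begin{lemma}\label{Lgcd}
With $\tau$ and $d$ as above, let $k$ be an integer with $k\leq d\leq k^2$ and $k\geq2$. Then
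$$
\sum_{m\leq d,\ \gcd(m,k)\geq\sqrt k}\frac{u_\tau(m)^2}{m}\leq 24d\log\tau+704d.
$$
\end{lemma}

\begin{proof}
Let $\Lambda$ be von Mangoldt's function, and let $\mathcal G$ be the set of divisors of $k$ exceeding $\frac18\log k$. For $m$ in the sum, Chebyshev's bound $\sum_{g\leq x}\Lambda(g)\leq2x$ gives
$$\sum_{g\in\mathcal G,\ g\mid m}\Lambda(g)\geq\log\gcd(m,k)-\tfrac14\log k\geq\tfrac14\log k.$$
For $g\in\mathcal G$ the right side of (\ref{Emult}) is at most $6d\log\tau+176d$. Multiply (\ref{Emult}) by $4\Lambda(g)/\log k$ and sum over $\mathcal G$, using $\sum_{g\mid k}\Lambda(g)=\log k$.
\end{proof}

\section{\bf Gauss sequences}\label{Sgauss}

Call $(D_m)_{m\geq1}$ a {\it Gauss sequence} if there are integers $a_i$ with $D_m=\sum_{i\mid m}ia_i$ for all $m$. The power sums of the conjugates $\al$ of an algebraic integer form such a sequence. To see this, write $\prod_\al(1-\al z)$ as a formal product $\prod_i(1-z^i)^{a_i}$ with integer exponents, and take logarithmic derivatives. The difference of two Gauss sequences is again one.

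Let $c_\ell(x)=\sum\zeta^x$ be Ramanujan's sum, taken over the primitive $\ell$-th roots of unity $\zeta$. Then $\sum_{\ell\mid n}c_\ell(x)$ is $n$ if $n\mid x$, and $0$ otherwise. By M\"obius inversion,
\begin{equation}\label{Eram}
|c_\ell(x)|\leq\sum_{i\mid\gcd(\ell,x)}i.
\end{equation}
Fix a Gauss sequence and an integer $k\geq1$. For $\ell\mid k$ and $p$ prime, put
$$
b_\ell=\frac{D_{k/\ell}}k,\qquad
b_{\ell,p}=\begin{cases}D_{pk/\ell}/k&\text{if }p\nmid\ell,\\ b_\ell&\text{if }p\mid\ell,\end{cases}
$$
and define
$$G(x)=\sum_{\ell\mid k}b_\ell\,c_\ell(x),\qquad G_p(x)=\sum_{\ell\mid k}b_{\ell,p}\,c_\ell(x).$$

\begin{lemma}\label{Lint}
For $x\in\Z$, both $G(x)$ and $G_p(x)$ are integers, and $G_p(x)\equiv G(x)\pmod p$.
\end{lemma}

\begin{proof}
We have
$$G(x)=\frac1k\sum_{i\mid k}ia_i\sum_{\ell\mid k/i}c_\ell(x)=\sum_{i\mid k,\ (k/i)\mid x}a_i.$$
Write $k=p^vk'$ with $p\nmid k'$. For $\ell\mid k'$, the divisors of $pk/\ell$ that do not divide $k/\ell$ are the numbers $p^{v+1}i$ with $i\mid k'/\ell$. Therefore
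$$
G_p(x)-G(x)=\frac p{k'}\sum_{i\mid k'}i\,a_{p^{v+1}i}\sum_{\ell\mid k'/i}c_\ell(x)
=p\sum_{i\mid k',\ (k'/i)\mid x}a_{p^{v+1}i}.\qedhere
$$
\end{proof}

The next result is the key step. If the terms with large $\ell$ made $G$ fluctuate, then by the congruence they would make every $G_p$ fluctuate too. Because $\sum1/p$ diverges, hypothesis (i) leaves no room for this.

\begin{proposition}\label{Pgauss}
Let $B\geq1$, let $y\geq4$ be an integer, and put $L(y)=\sum_{p\leq y/2}1/p$, summed over primes. Suppose that a Gauss sequence satisfies
\begin{enumerate}
\item[(i)] $\displaystyle\sum_{m\leq k/2,\ \gcd(m,k)\geq\sqrt k}D_m^2/m\leq Bk$;
\item[(ii)] $D_m^2\leq Bmk\log k$ for all $m\leq k/2$.
\end{enumerate}
Then
$$
\left\|\frac{D_k}k\right\|\leq\Biggl(\,\sum_{\ell\mid\gcd(k,y!),\ \ell>1}\ell\,\Bigl(\frac{D_{k/\ell}}k\Bigr)^2\Biggr)^{1/2}+\frac{6B}{\sqrt{L(y)}}+o(1).
$$
The last term depends only on $B$, $y$ and $k$, and tends to $0$ as $k\to\infty$.
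\end{proposition}

\begin{proof}
We may assume that $k>(y!)^2$. Put $q=\gcd(k,y!)$. Call a divisor $\ell$ of $k$ {\it small} if $\ell\mid q$, {\it large} if $\ell>\sqrt k$, and {\it medium} otherwise. Throughout, $p$ is a prime with $p\leq y/2$. A divisor $\ell$ that is not small exceeds $y$, so that $pk/\ell\leq k/2$.

Choose $x$ and $x''$ independently and uniformly modulo $k$, and put $x'=x+qx''$. The $c_\ell(x)$ with $\ell\mid k$ are orthogonal, and $\E\,c_\ell(x)^2=\varphi(\ell)$. For small $\ell$ we have $c_\ell(x')=c_\ell(x)$, while for all other $\ell$ we have $\E(c_\ell(x')\mid x)=0$. Write
$$
\Delta=G(x)-G(x')=X+Y,\qquad \Delta_p=G_p(x)-G_p(x')=X_p+Y_p,
$$
where $X,X_p$ come from the medium divisors and $Y,Y_p$ from the large ones. The small divisors cancel.

For large $\ell$, (ii) shows that $b_\ell$ and $b_{\ell,p}$ are $O(k^{-1/4}\sqrt{\log k})$. By (\ref{Eram}), $\E|c_\ell(x)|$ is at most the number of divisors of $\ell$. Since $k$ has $k^{o(1)}$ divisors,
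\begin{equation}\label{EY}
\E|Y|=o(1),\qquad \E|Y_p|=o(1).
\end{equation}

In the next two displays $\ell$ runs over the medium divisors. Putting $m=k/\ell$, we have $\ell b_\ell^2=D_m^2/(mk)$. So by (i)
\begin{equation}\label{EX}
\E X^2=2\sum_\ell\varphi(\ell)b_\ell^2\leq2\sum_\ell\ell b_\ell^2\leq2B.
\end{equation}
Similarly,
\begin{equation}\label{EXp}
\sum_p\frac{\E X_p^2}p=2\sum_\ell\sum_{p\nmid\ell}\frac{\varphi(\ell)D_{pk/\ell}^2}{pk^2}
+2\sum_\ell\varphi(\ell)b_\ell^2\sum_{p\mid\ell}\frac1p\leq4B.
\end{equation}
Indeed, in the first double sum the numbers $m=pk/\ell$ are distinct, because $p/\ell$ is in lowest terms. They satisfy $\gcd(m,k)=k/\ell\geq\sqrt k$, and the corresponding term is at most $D_m^2/(mk)$. So (i) applies. For the second sum, put $s=\sum_{p\mid\ell}1/p$, and note that $\varphi(\ell)s\leq\ell se^{-s}\leq\ell$.

Let $\varpi=\Prob(\Delta\ne0)$. By Lemma \ref{Lint}, if $\Delta\ne0$ then either $|\Delta_p|\geq1$ or $|\Delta|\geq p$. Hence, by (\ref{EY}) and (\ref{EX}),
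$$
\varpi\leq\Prob(|X_p|\geq\tfrac12)+\Prob(|X|\geq\tfrac p2)+o(1)\leq4\,\E X_p^2+\frac{8B}{p^2}+o(1).
$$
Divide by $p$ and sum. Using (\ref{EXp}) and $\sum_pp^{-3}<\frac14$, we obtain $\varpi L(y)\leq18B+o(1)$. The Cauchy--Schwarz inequality on the event $\Delta\ne0$ now gives
$$
\E|\Delta|\leq(\varpi\,\E X^2)^{1/2}+\E|Y|\leq\frac{6B}{\sqrt{L(y)}}+o(1).
$$

Finally, let $V(x)=\sum_{\ell\mid q}b_\ell c_\ell(x)$. Then $G(x)-V(x)=\E(\Delta\mid x)$. As $G(x)$ is always an integer,
$$
\|b_1\|\leq\E|G(x)-b_1|\leq\E|V(x)-b_1|+\E|\Delta|
\leq\Bigl(\sum_{\ell\mid q,\ \ell>1}\varphi(\ell)b_\ell^2\Bigr)^{1/2}+\E|\Delta|.
$$
Since $b_1=D_k/k$, the result follows.
\end{proof}

\section{\bf An energy inequality on the torus}\label{Senergy}

Let $\T^2=\{(z,w):|z|=|w|=1\}$. For a measure $\nu$ on $\T^2$ put $\hat\nu(s,t)=\int z^sw^t\,d\nu$. Inequalities like (\ref{Ehyp}) below come from Smyth's method of auxiliary polynomials \cite{Sm}. In one variable they were combined with the geometry of numbers by Smith \cite{Smi} and by Orloski and Talebizadeh Sardari \cite{OS}, and we borrow that idea. For us it is essential that the degree in $z$ does not appear in (\ref{Ehyp}).

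\begin{proposition}\label{Penergy}
Let $h\geq0$. Let $\nu$ be a positive measure on $\T^2$, of finite mass $\nu_0$, that is invariant under $(z,w)\mapsto(\bar z,\bar w)$. Suppose that
\begin{equation}\label{Ehyp}
\int\log|F|\,d\nu\geq-h\deg_wF\qquad\text{for all nonzero }F\in\Z[z,w].
\end{equation}
Then
$$\sum_{t\geq1}\sum_{s\in\Z}\frac{\hat\nu(s,t)^2}t\leq2\nu_0h.$$
\end{proposition}

We use the strong Szeg\H o theorem \cite[Chapter 6]{Si} in the following form. Let $\psi=\sum\psi_tw^t$ be a smooth real function on the circle, and let $T_J(\psi)$ be the determinant of the $J\times J$ Toeplitz matrix with symbol $e^\psi$. Then $T_J(\psi)e^{-J\psi_0}$ is nondecreasing in $J$, with limit $\exp\sum_{t\geq1}t|\psi_t|^2$. In particular
\begin{equation}\label{Eszego}
\log T_J(\psi)\leq J\psi_0+\sum_{t\geq1}t|\psi_t|^2.
\end{equation}

\begin{proof}[Proof of Proposition \ref{Penergy}]
For a smooth real function $g=\sum g_{s,t}z^sw^t$ on $\T^2$, put
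$$\mathcal E(g)=g_{0,0}+\sum_{t\geq1}\sum_{s\in\Z}t|g_{s,t}|^2.$$
Let $W$ be a Laurent polynomial with real coefficients that is positive on $\T^2$, and let $g=\log W$. We claim that
\begin{equation}\label{Edual}
\int g\,d\nu\leq2h+\nu_0\,\mathcal E(g).
\end{equation}

Suppose that the exponents of $z$ in $W$ lie between the integers $-S$ and $S$. For large $J$ put $I=J^2-SJ$. Let $\Gamma$ be the Gram matrix of the monomials $z^aw^b$, with $0\leq a<I$ and $0\leq b<J$, for the weight $W^J$ times Haar probability measure. It is real and positive definite. Define $\Gamma'$ in the same way, but with $0\leq a<J^2$, and with the integral over $z$ replaced by the mean over the $J^2$-th roots of unity.

This mean agrees with the integral for powers $z^s$ with $|s|<J^2$. So $\Gamma$ is a principal submatrix of $\Gamma'$. The eigenvalues of $\Gamma'$ are at least $(\min W)^J$. The same is then true of the Schur complement of $\Gamma$ in $\Gamma'$, which has order $SJ^2$. Hence
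$$\log\det\Gamma\leq\log\det\Gamma'+O(J^3).$$
Since $\Gamma'$ is block circulant, its determinant is the product of $T_J(Jg(\omega,\cdot))$ over the $J^2$-th roots of unity $\omega$. Applying (\ref{Eszego}) to each factor gives a Riemann sum for $\mathcal E(g)$, and we find that
$$\log\det\Gamma\leq J^4(\mathcal E(g)+o(1))\qquad(J\to\infty).$$

The order of $\Gamma$ is $IJ\sim J^3$. By Minkowski's theorem there is a nonzero $F\in\Z[z,w]$, with $\deg_zF<I$ and $\deg_wF<J$, for which the mean of $|F|^2W^J$ is at most $IJ(\det\Gamma)^{1/(IJ)}$. Now $|F|^2W^J$ is a nonnegative trigonometric polynomial with $O(J^3)$ terms, and none of its coefficients exceeds its mean in modulus. Therefore
$$2\log|F|+Jg\leq J(\mathcal E(g)+o(1))$$
uniformly on $\T^2$. Integrate against $\nu$, apply (\ref{Ehyp}), divide by $J$ and let $J\to\infty$. This proves (\ref{Edual}).

We may assume that $\nu_0>0$. The numbers $\hat\nu(s,t)$ are real. For any finite set $\mathcal A$ of pairs $(s,t)$ with $t\geq1$, put
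$$
f=\sum_{(s,t)\in\mathcal A}\frac{\hat\nu(s,t)}{\nu_0t}\,(z^sw^t+z^{-s}w^{-t}),\qquad
\Sigma=\sum_{(s,t)\in\mathcal A}\frac{\hat\nu(s,t)^2}t.
$$
Let $W$ run through the partial sums of the series $\sum f^i/i!$. These are eventually positive, and $\log W\to f$ uniformly, together with its first derivatives. So (\ref{Edual}) holds for $f$, where it reads $2\Sigma/\nu_0\leq2h+\Sigma/\nu_0$. Thus $\Sigma\leq2\nu_0h$.
\end{proof}

\section{\bf Proof of Theorem \ref{T1}}

We drop the subscript $n$, pass to subsequences freely, and take $n$ to be large. We may assume that $\si>\tau$.

It is enough to treat $\th>1$. For suppose that $\th=1$, and put $m=\lfloor\log(5/4)/\log\tau\rfloor$. Dobrowolski's bound \cite{D2}, $\log\tau\gg(\log\log d_n/\log d_n)^3$, gives $m=O(d_n)$. So $\si^m$ and $\tau^m$ satisfy the hypotheses with $\eps/2$ in place of $\eps$. They tend to $5/4$, which is not a Pisot number.

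\subsection*{The choice of $\la$}
Let $\th>1$, and put
$$\la_m=\frac{\si^m-\tau^m}m=\int_\tau^\si x^{m-1}\,dx,$$
so that $\la_1<1$ and $\tau\leq\la_{m+1}/\la_m\leq\si$. Let $N$ be the least index with $\la_N\geq1$. Then $1\leq e^{-\eps d_n}\si^{N}$. Hence $N\to\infty$, and there is a fixed integer $\kappa\geq2$ such that $\si$ and $\tau$ have degree at most $\kappa N$. Since $1\leq\la_N\leq\si$, we may assume that $\la_N\to\la\geq1$. Then $\la_{N+j}\to\la\th^j$ for each $j\geq0$.

Consider the Gauss sequence
$$D_m=(\si^m-\tau^m)+(\si^{-m}-\tau^{-m})+u_\si(m)-u_\tau(m).$$
Fix $j\geq0$ and put $k=N+j$. For $m\leq k/2$ we have $\si^m-\tau^m=m\la_m\leq N\si\tau^{(j-N)/2}\leq1$, and so
\begin{equation}\label{EDu}
|D_m-u_\si(m)+u_\tau(m)|\leq2.
\end{equation}
Apply Lemma \ref{Lgcd} and (\ref{Epoint}) to both $\si$ and $\tau$, with $d=\kappa N$. They show that hypotheses (i) and (ii) of Proposition \ref{Pgauss} hold for large $n$, with a constant $B$ that depends only on $\th$ and $\kappa$, and not on $j$.

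By a diagonal argument we may assume that, for every $\ell\geq1$, the residue of $N$ modulo $\ell$ is eventually constant. We may also assume that the limits
$$
\xi_\si(\ell,j)=\lim\frac1N\,u_\si\Bigl(\frac{N+j}\ell\Bigr),\qquad
\xi_\tau(\ell,j)=\lim\frac1N\,u_\tau\Bigl(\frac{N+j}\ell\Bigr)
$$
exist whenever $\ell$ eventually divides $N+j$. In all other cases define them to be $0$. Put $\xi=\xi_\si-\xi_\tau$. Then $D_k/k\to\la\th^j+\xi(1,j)$. By (\ref{EDu}), $D_{k/\ell}/k\to\xi(\ell,j)$ for each $\ell>1$ that eventually divides $k$. Letting $n\to\infty$ in Proposition \ref{Pgauss}, we obtain
\begin{equation}\label{Emain}
\|\la\th^j\|\leq\Bigl(2\sum_{\ell\mid y!}\ell\,\xi(\ell,j)^2\Bigr)^{1/2}+\frac{6B}{\sqrt{L(y)}}
\qquad(j\geq0,\ y\geq4).
\end{equation}

\subsection*{The algebraic case}
Fix $y$, put $Q=y!$, and write $N=QM+r$ with $0\leq r<Q$. Then $r$ is eventually constant. Place mass $1/N$ at each point $(\al,\al^M)$ of $\T^2$, where $\al$ runs over the conjugates of $\tau$ on the unit circle. Let $\nu$ be a weak limit of these measures along a subsequence. It is invariant under complex conjugation, and has mass $\nu_0\leq\kappa$. If $\ell\mid Q$ and $\ell$ eventually divides $N+j$, then $\ell\mid r+j$, and
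\begin{equation}\label{Exi}
\xi_\tau(\ell,j)=\hat\nu\Bigl(\frac{r+j}\ell,\frac Q\ell\Bigr).
\end{equation}
Different pairs $(\ell,j)$ give different arguments on the right.

By (\ref{Epoint}), $\hat\nu(s,0)=0$ for $s\ne0$. So the functions $z^s$ are orthogonal in $L^2(\nu)$, and Bessel's inequality gives $\sum_s\hat\nu(s,t)^2\leq\nu_0^2$ for each $t$. Hence $\xi_\tau(\ell,j)\to0$ as $j\to\infty$, for each $\ell\mid Q$. The same holds for $\xi_\si$. Thus (\ref{Emain}) gives
$$\limsup_{j\to\infty}\|\la\th^j\|\leq\frac{6B}{\sqrt{L(y)}}.$$
Since $L(y)\to\infty$, we conclude that $\|\la\th^j\|\to0$. If $\th$ is algebraic, it is a Pisot number by (P1).

\subsection*{The transcendental case}
Suppose now that $\th$ is transcendental, and keep the same notation. Let $F\in\Z[z,w]$ be nonzero, of degree $J$ in $w$, with leading coefficient $F_0(z)$. Then $F_0(\th)\ne0$, so
$$F(\tau,\tau^M)=\tau^{JM}(F_0(\th)+o(1))$$
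is eventually a nonzero algebraic integer. Its norm has modulus at least $1$, and $F(\tau^{-1},\tau^{-M})$ is bounded. Therefore
$$\frac1N\sum_{|\al|=1}\log|F(\al,\al^M)|\geq-\frac{JM\log\tau+O(1)}N.$$
As $\log|F|$ is upper semicontinuous, $\nu$ satisfies (\ref{Ehyp}) with $h=(\log\th)/Q$. Proposition \ref{Penergy} and (\ref{Exi}) now give
$$
\sum_{\ell\mid Q}\sum_{j\geq0}\ell\,\xi_\tau(\ell,j)^2\leq Q\sum_{t\geq1}\sum_{s\in\Z}\frac{\hat\nu(s,t)^2}t\leq2\kappa\log\th.
$$
The same bound holds for $\xi_\si$, and it does not depend on $y$. Letting $y\to\infty$, both here and in (\ref{Emain}), we get
$$
\sum_{j\geq0}\|\la\th^j\|^2\leq2\sum_{j\geq0}\sum_{\ell\geq1}\ell\,\xi(\ell,j)^2\leq16\kappa\log\th.
$$
By (P2), $\th$ is a Pisot number, contrary to its being transcendental. This completes the proof.\qed

\begin{remark}
The exponential rate is needed to make the degrees $O(N)$. For a slower rate our estimates no longer bound $u_\tau(N+j)/N$, and this is where the method stops short of Boyd's conjecture. Because it uses compactness, the proof also gives no explicit bounds in the Corollary.
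\end{remark}

\section{\bf Proof of Theorem \ref{T2}}

As $\delta_d(\th)$ is nonincreasing, the upper limit is at most $1$. Suppose that it is less than $1$. Then for some $\eps>0$ and all large $d$ there is a Salem number $\tau_d$, of degree at most $d$, with $0<|\th-\tau_d|\leq e^{-\eps d}$. This sequence cannot be eventually constant. So for infinitely many $d$ we have $0<|\tau_d-\tau_{d+1}|\leq2e^{-\eps d}$, and $\th$ is a Pisot number by Theorem \ref{T1}. This settles the third case.

Now let $\th$ be a Pisot number, with minimal polynomial $A$. Put $\gamma=2$ if $\th$ is reciprocal, and $\gamma=1$ if not. We must show that $\delta_d(\th)=\th^{-d/\gamma+o(d)}$.

The upper bound comes from Salem's constructions \cite{Sa1,Sa2}. If $\gamma=1$, then for large $n$ the polynomial $z^nA(z)+A^*(z)$ has a zero $\tau_n$ that is a Salem number, and $\tau_n\to\th$ (see also \cite[Proposition 2.5]{MS3}). If $\gamma=2$, then $A(z)=z^2-az+1$ with $a\geq3$, and we use instead the reciprocal polynomial
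$$R_n(z)=(z^{2n}+1)A(z)+z^{n+1}.$$
For $z=e^{it}$ we have $z^{-n-1}R_n(z)=2(2\cos t-a)\cos nt+1$, which alternates in sign at the multiples of $\pi/n$. So $R_n$ has $2n$ zeros on the unit circle. Since $z^{-2n}R_n(z)\to A(z)$ near $\th$, for large $n$ the other two zeros are real numbers $\tau_n^{\pm1}$ with $\tau_n\to\th$. As $\tau_n$ is a unit, these two are conjugate. Also $\tau_n\ne\th$, so $\tau_n+1/\tau_n$ is eventually not an integer, and $\tau_n$ is a Salem number. In both cases $\deg\tau_n\leq\gamma n+O(1)$ and $A(\tau_n)=O(\tau_n^{-n})$. Hence $\delta_d(\th)\leq\th^{-d/\gamma+o(d)}$.

For the lower bound, let $\tau$ be a Salem number of degree at most $d$ with $|\tau-\th|\leq1$. Write its minimal polynomial as
$$P(z)=(z-\tau)(z-\tau^{-1})U(z).$$
For each fixed $z$ with $|z|<1$, (\ref{Epoint}) gives
$$\log|U(z)|=-\operatorname{Re}\sum_{m\geq1}\frac{u_\tau(m)z^m}m=O(\sqrt{d\log d}).$$
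Moreover $U(\th)=\th^{\deg U}U(1/\th)$. The product of $P(\th')$ over the conjugates $\th'$ of $\th$ is a nonzero integer. Among its bounded linear factors is $\th-\tau$, and, if $\gamma=2$, also $\th^{-1}-\tau^{-1}$. Therefore
$$1\leq|\th-\tau|^\gamma\,\th^d\exp O(\sqrt{d\log d}),$$
so that $\delta_d(\th)\geq\th^{-d/\gamma+o(d)}$.\qed

\end{document}
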